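# A second main theorem for multiplicity vectors along general hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an entire curve in a projective variety of dimension $n$ meets $q$ general hyperplane sections with multiplicity vectors spanning at least $q-2n$ dimensions. The result takes the form of a second main theorem truncated at level one, and $q-2n$ is optimal. It yields a version with multiplicities of a conjecture of Huynh, in every dimension. We also show that the conjecture, as stated, fails for every $n\ge3$.

## 1. Introduction and the main result

By a theorem of Fujimoto [4] and Green [5], every entire curve in $\mathbb P^n(\mathbb C)$ meets one of any $2n+1$ hyperplanes in general position. Starting from this fact and from a method of Duval, Huynh [9] deformed unions of $2n$ hyperplanes into hyperbolic hypersurfaces for $3\le n\le6$. For arbitrary $n$, he reduced the problem to the following statement. Given hyperplanes $H_1,\dots,H_q$, a *star-subspace* is a set
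$$\textstyle\bigcap_{i\in I}H_i\setminus\bigcup_{i\notin I}H_i .$$

**Conjecture** ([9]). *Let $q=2n+1+m$ and let $H_1,\dots,H_q\subset\mathbb P^n(\mathbb C)$ be generic. If $A$ is a union of at most $m$ star-subspaces of codimension at least two, then*
$$\textstyle\mathbb P^n(\mathbb C)\setminus\big(\bigcup_{i=1}^qH_i\setminus A\big)\tag{1.1}$$
*contains no entire curve.*

Here an entire curve is a nonconstant holomorphic map from $\mathbb C$, and *generic* refers to explicit conditions recalled in Section 5. The cases treated in [9] are $n=2$; $n=3$ with $m\le2$; and $n=4$ with $m=1$.

The surrounding problems have since advanced considerably. Guo, Hou and Xie proved that, for large $n$, almost every hypersurface of degree at least $2n-2$ is hyperbolic [6]. They also proved the Green–Griffiths–Lang conjecture and the sharp second main theorem on surfaces [7, 8]. These statements do not cover the sets (1.1) in dimension at least three, which are our starting point.

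Let $X\subset\mathbb P^M(\mathbb C)$ be a projective variety of dimension $n$, and let $H_i=\{h_i=0\}$, $1\le i\le q$, be hyperplanes. For an entire curve $f$ in $X$ contained in no $H_i$, define the *multiplicity vector*
$$\mu_f(z)=\big(\operatorname{ord}_z f^*H_1,\dots,\operatorname{ord}_z f^*H_q\big).$$
For a linear subspace $U\subset\mathbb C^q$, put
$$N_f(r,U)=\int_1^r\#\{|z|<t:\ \mu_f(z)\notin U\}\,\frac{dt}{t}.$$
Intersections whose multiplicity vector lies in $U$ are ignored, and every other point counts once.

**Main Theorem.** *Let $q\ge2n+1$. There are a nonzero polynomial $\Delta$ in the coefficients of $h=(h_1,\dots,h_q)$ and a constant $C$, both depending only on $X$ and $q$, with the following property. If $\Delta(h)\ne0$, then for every entire curve $f$ in $X$ contained in no $H_i$, and every subspace $U\subset\mathbb C^q$ with $\dim U\le q-2n-1$,*
$$T_f(r)\le C\,N_f(r,U)+S_f(r).$$
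*In particular, the vectors $\mu_f(z)$ span a space of dimension at least $q-2n$.*

No nondegeneracy is required of $f$, and $\Delta$ and $C$ do not depend on $U$.

The number $q-2n$ is optimal for $X=\mathbb P^n$. For hyperplanes in general position, take the line joining $H_1\cap\dots\cap H_n$ to $H_{n+1}\cap\dots\cap H_{2n}$ and remove these two points. The exponential parametrization of the remaining $\mathbb C^*$ omits $2n$ of the hyperplanes.

**Corollary 1.1.** *Let $X=\mathbb P^n$, $q=2n+1+m$ and $\Delta(h)\neq0$. Assign a vector of $\mathbb C^q$ to each star-subspace of $A$. Then (1.1) contains no entire curve $f$, lying in no $H_i$, whose multiplicity vectors over each star-subspace are all multiples of the assigned vector. In particular, it contains no entire curve transverse to all the $H_i$.*

To see this, take for $U$ the span of the assigned vectors. The genericity conditions of [9] do not suffice, even for transverse curves.

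**Theorem 1.2.** *For every $n\ge3$, the Conjecture is false for $m=2n-3$.*

The closest earlier estimate is Noguchi's inequality for algebraically nondegenerate curves in varieties with many logarithmic forms [13], in the tradition of Bloch and Ochiai. The new points here are the optimal threshold and the uniformity over all curves and all subspaces $U$. The proof combines three known ideas:

- differentiation with respect to the coefficients of the equations, due to Clemens [3] and used in the logarithmic case by Pacienza and Rousseau [14] (see also Chen [2]);
- Ax's argument with horizontal differential forms [1];
- the use of logical compactness to make Ax's argument uniform, as in Zilber [16] and Kirby [10].

These results fall short of the main open problems. We do not prove the Conjecture for Zariski general hyperplanes without a condition on multiplicities. We neither improve the degree bounds of [6] nor extend [7, 8] to higher dimension.

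## 2. Notations and preparation

### 2.1. Nevanlinna theory

We write $T_f(r)$ for the Cartan order function, and $T(r,g)$, $m(r,g)$ for the characteristic and proximity functions of a meromorphic function $g$. The symbol $S_f(r)$ denotes a quantity that is $o(T_f(r))$ outside a set of radii of finite measure.

Write $f=[x_0:\dots:x_M]$ with meromorphic coordinates, one of which equals $1$. We use three standard facts.

**(N1)** We have $T_f(r)\le\sum_\nu T(r,x_\nu)+O(1)$.

**(N2)** If $g\not\equiv0$ is a linear combination of the $x_\nu$, then $m\big(r,(g'/g)^{(j)}\big)=S_f(r)$ for all $j\ge0$. This is the lemma on the logarithmic derivative.

**(N3)** If $b_ey^e+\dots+b_0=0$ with meromorphic $b_j$ and $b_e\not\equiv0$, then $T(r,y)\le\sum_{j<e}T(r,b_j/b_e)+O(1)$.

### 2.2. Horizontal forms

Let $K$ be a differential field of characteristic zero with field of constants $\mathcal C$, and let $\Bbbk\supset\mathcal C$ be a differential subfield. The space of Kähler differentials $\Omega_{K/\Bbbk}$ carries the additive operator
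$$\nabla(b\,dg)=b'\,dg+b\,d(g'),$$
and $\nabla(dg/g)=d(g'/g)$; see [1]. A form killed by $\nabla$ is called *horizontal*.

Horizontal forms that are linearly independent over $\mathcal C$ are linearly independent over $K$. Otherwise, take a shortest relation, with one coefficient equal to $1$. Applying $\nabla$ gives a shorter relation, which must be trivial, so all the coefficients are constants.

### 2.3. Conventions

Fix a finitely generated field $k_0\subset\mathbb C$ over which $X$ is defined. Write $h_i(x)=\sum_\nu h_{i\nu}x_\nu$. Over an extension of $k_0$, we call $h$ *independent* if the $h_{i\nu}$ are algebraically independent over $k_0$.

A point of $X$ is always represented by a vector $x$ with one coordinate equal to $1$, so that $k_0(x)$ has transcendence degree at most $n$ over $k_0$. For $a\in\mathbb Z^q$, put $h^a=\prod_ih_i^{a_i}$.

## 3. Starting lemmas

The first lemma bounds the number of multiplicative relations that the $h_i$ can satisfy on a subvariety.

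**Lemma 3.1.** *Let $\Bbbk\supset k_0$ be algebraically closed, and let $h$ be independent with coefficients in $\Bbbk$. Let $V\subset X_\Bbbk$ be irreducible of dimension $k\ge1$ and contained in no $H_i$. Then the group*
$$\Gamma=\Big\{a\in\mathbb Z^q:\ \sum_ia_i=0,\ \ h^a\text{ is constant on }V\Big\}$$
*has rank $c\le2(n-k)$.*

*Proof.* Let $K=\Bbbk(V)$, and let $x\in K^{M+1}$ be the generic point of $V$. Extend the derivation $\partial/\partial h_{i\nu}$ of $k_0(h)$ to a derivation of $\Bbbk$, and then to a derivation $D_{i\nu}$ of $K$.

For $a\in\Gamma$, put $\gamma_a=h^a(x)\in\Bbbk^*$, and consider the $K$-linear form
$$\theta_a(\xi)=\sum_j a_j\,\frac{h_j(\xi)}{h_j(x)}\qquad(\xi\in K^{M+1}).$$
Taking the logarithmic derivative of $h^a(x)=\gamma_a$ gives
$$\frac{a_i\,x_\nu}{h_i(x)}+\theta_a(D_{i\nu}x)=\kappa_{i\nu}(a),\qquad\text{where }\ \kappa_{i\nu}(a)=\frac{D_{i\nu}\gamma_a}{\gamma_a}\in\Bbbk.\tag{3.1}$$
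Every term is additive in $a$. Hence (3.1) extends linearly to the $c$-dimensional space $\Gamma_\Bbbk=\Gamma\otimes\Bbbk\subset\Bbbk^q$.

Let $\mathcal T\subset K^{M+1}$ be spanned by $x$ and the vectors $Dx$, where $D$ runs over the $k_0$-derivations of $K$. Then $\dim\mathcal T\le n+1$. The subspace $\mathcal T_0$ obtained by using only $\Bbbk$-derivations has dimension $k+1$. Each $\theta_a$ vanishes on $\mathcal T_0$, because $\sum a_i=0$ and $\gamma_a\in\Bbbk$. Consequently, in a basis of $\Gamma$, the matrix of
$$\Theta:\ a\longmapsto\big(\theta_a(D_{i\nu}x)\big)_{i,\nu}$$
has rank at most $n-k$ over $K$.

Let $p\in V(\Bbbk)$ be a point at which $x$ and all the $D_{i\nu}x$ are regular and no $h_i(x)$ vanishes. Specialization does not increase rank. The kernel $E_p\subset\Gamma_\Bbbk$ of $\Theta(p)$ therefore has dimension at least $c-(n-k)$. For $a\in E_p$, equation (3.1) becomes
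$$\big(\kappa_{i0}(a),\dots,\kappa_{iM}(a)\big)=\frac{a_i}{h_i(x(p))}\;x(p)\qquad(1\le i\le q).$$
The left side does not depend on $p$. Choosing $i$ with $a_i\ne0$, we see that a nonzero element of $E_p$ determines $p$.

Since $k\ge1$, there are two distinct such points $p,p'$, and $E_p\cap E_{p'}=0$. Thus $2(c-n+k)\le c$, which is the assertion. ∎

We now pass to differential fields. An *admissible system* consists of:

- a differential field $K$ whose field of constants $\mathcal C$ contains $k_0$;
- linear forms $h_1,\dots,h_q$ with coefficients in $\mathcal C$;
- linearly independent vectors $a^1,\dots,a^{2n}\in\mathcal C^q$, each with coordinate sum zero;
- a point $x\in X(K)$ with $h_i(x)\ne0$ for all $i$.

To such a system we attach the elements
$$u_l=\sum_{i=1}^q a^l_i\,\frac{h_i(x)'}{h_i(x)}\qquad(1\le l\le2n).\tag{3.2}$$

**Lemma 3.2.** *If $h$ is independent, the coordinates of $x$ are algebraic over the field $E$ generated over $\mathcal C$ by the $u_l$ and all their derivatives.*

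*Proof.* Replace $K$ by its algebraic closure. This replaces $\mathcal C$ and $E$ by algebraic extensions. Let $\Bbbk$ be the algebraic closure of $E$ in $K$, which is a differential subfield. Let $V\subset X_\Bbbk$ be the variety with generic point $x$, and suppose that $k=\dim V\ge1$.

Let $\Lambda$ be the $\mathcal C$-span of the $a^l$. For $a\in\Lambda$, put
$$\omega_a=\sum_i a_i\,\frac{d\,h_i(x)}{h_i(x)}\in\Omega_{K/\Bbbk}.$$
These forms are horizontal, because $\nabla\omega_{a^l}=du_l=0$. They lie in the $k$-dimensional subspace $\Omega_{\Bbbk(V)/\Bbbk}\otimes K$. By Section 2.2, their span over $\mathcal C$ has dimension at most $k$. Therefore
$$\Lambda_0=\{a\in\Lambda:\ \omega_a=0\}$$
has dimension at least $2n-k$.

Take residues along the prime divisors $P$ of the normalization of $V$. Every $a\in\Lambda_0$ satisfies
$$\sum_i a_i\operatorname{ord}_P h_i(x)=0\quad\text{for all }P,\qquad\sum_i a_i=0.$$
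This system has integer coefficients, so its integer solutions form a group of rank at least $2n-k$. For an integer solution $a$, the function $h^a$ has neither zeros nor poles on a normal projective variety, and is constant. Lemma 3.1 now gives $2n-k\le2(n-k)$, contradicting $k\ge1$. ∎

The next lemma makes this dependence uniform and replaces independence of $h$ by a Zariski open condition. We say that an admissible system has property $(\mathrm P_N)$ if each coordinate $x_\nu$ satisfies an equation
$$b_Nx_\nu^N+\dots+b_0=0\tag{3.3}$$
in which the $b_e\in K$ are not all zero, and each $b_e$ is a polynomial of degree at most $N$, with coefficients in $\mathcal C$, in the $u_l^{(j)}$ with $j\le N$.

**Lemma 3.3.** *There are an integer $N$ and a nonzero polynomial $\Delta\in k_0[h]$ such that every admissible system with $\Delta(h)\ne0$ has property $(\mathrm P_N)$.*

*Proof.* Work in the language of differential fields, with symbols for the elements of $k_0$ and for the entries of $h$, $a^l$ and $x$. Admissible systems are the models of a first-order theory. Each $(\mathrm P_N)$ is a first-order sentence, since it quantifies over finitely many constants, and $(\mathrm P_N)$ implies $(\mathrm P_{N+1})$.

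Add to this theory the sentences $R(h)\neq0$, for all nonzero $R\in k_0[h]$, and the negations of all the $(\mathrm P_N)$. By Lemma 3.2, after clearing denominators, the enlarged theory has no model. By the compactness theorem, finitely many of the added sentences already make it inconsistent. Take for $\Delta$ the product of the polynomials occurring among them, and for $N$ the largest index. ∎

## 4. Proof of the Main Theorem

Let $\Delta$ and $N$ be given by Lemma 3.3, and suppose that $\Delta(h)\ne0$. Since $\dim U\le q-2n-1$, we can choose linearly independent $a^1,\dots,a^{2n}\in\mathbb C^q$ such that
$$\sum_i a^l_i=0,\qquad\sum_i a^l_i\mu_i=0\quad\text{for all }\mu\in U.$$
View $f$ as a point $x$ of $X$ over the field of meromorphic functions on $\mathbb C$. This defines an admissible system with $\mathcal C=\mathbb C$.

The function $u_l$ in (3.2) has at most simple poles. At a point $z$, the orders of the $h_i(x)$ differ from the entries of $\mu_f(z)$ by a common integer. As $\sum_i a_i^l=0$, we get
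$$\operatorname{Res}_z u_l=\sum_i a^l_i\,\mu_f(z)_i .$$
Hence $u_l$ is holomorphic wherever $\mu_f(z)\in U$.

By Lemma 3.3, each $x_\nu$ satisfies an equation (3.3). Its coefficients $b_e$ have poles only where $\mu_f(z)\notin U$, of order at most $N(N+1)$. By (N2), we also have $m(r,b_e)=S_f(r)$. Thus
$$T(r,b_e)\le N(N+1)\,N_f(r,U)+S_f(r).$$
By (N3) and the First Main Theorem,
$$T(r,x_\nu)\le2N^2(N+1)\,N_f(r,U)+S_f(r).$$
Summing over $\nu$ and using (N1), we obtain the required inequality with $C=2(M+1)N^2(N+1)$.

Finally, suppose that the $\mu_f(z)$ span a space $U$ of dimension less than $q-2n$. Then $N_f(r,U)=0$, so $T_f(r)\le S_f(r)$, which is impossible for a nonconstant map. ∎

## 5. Some discussion

### 5.1. Proof of Theorem 1.2

We first recall the definition in [9]. Let the $H_i\subset\mathbb P^n$ be in general position, and let $I,J'$ be disjoint sets of indices with $|I|,|J'|\ge2$ and $|I|+|J'|=n+2$. Cramer's rule gives a relation $\sum_{i\in I\cup J'}\lambda_ih_i=0$. The *diagonal form* is
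$$h_{IJ'}=\sum_{i\in I}\lambda_ih_i.$$
It depends linearly on each $h_j$ with $j\in J'$.

The family is *generic* if, for all pairwise disjoint $I,J,J_1,\dots,J_k$ with each $(I,J_s)$ as above, and all distinct $i_1,\dots,i_l\in I$, the forms
$$h_j\ \ (j\in J),\qquad h_{IJ_1},\dots,h_{IJ_k},\qquad h_{i_1},\dots,h_{i_l}\tag{5.1}$$
have rank $\min\big\{\min\{k+l,|I|\}+|J|,\ n+1\big\}$.

This is the largest possible rank, and it is attained. Indeed, one can make the $h_{IJ_s}$ proportional to prescribed general elements $\varphi_s$ of the span of $(h_i)_{i\in I}$, by choosing the forms indexed by $J_s$ general with sum $\varphi_s$.

For $j\notin I$, the form $h_j$ enters at most one member of (5.1), and enters it linearly. Taking minors, and including the determinants that express general position, we obtain finitely many nonzero polynomials $\Phi(h)$ with two properties. Their simultaneous nonvanishing implies genericity, and each has degree at most one in some $h_j$.

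Now let $n\ge3$, $m=2n-3$ and $q=4n-2=2n+1+m$. Let $\mathcal Z$ parametrize the following data: a line $\ell$, points $p_1,\dots,p_{2n-1}\in\ell$, and forms $h_1,\dots,h_q$ such that $h_{2j-1}$ and $h_{2j}$ vanish at $p_j$. It is a vector bundle over an irreducible variety, hence irreducible.

**Claim.** *None of the polynomials $\Phi$ vanishes identically on $\mathcal Z$.*

By symmetry, assume that $\Phi$ has degree at most one in $h_q$. Fix general $h_1,\dots,h_{q-1}$, so that $\Phi$ becomes a nonzero polynomial of degree at most one in $h_q$. By Schubert calculus and Kleiman's transversality theorem [11], the $2n-2$ subspaces $H_{2j-1}\cap H_{2j}$ with $j\le2n-2$ are met by exactly
$$\frac1n\binom{2n-2}{n-1}\ge2$$
lines. Two of these lines cut the general hyperplane $H_{q-1}$ at distinct points $p,p'$. If $\Phi$ vanished on $\mathcal Z$, it would vanish on both hyperplanes $\{h_q(p)=0\}$ and $\{h_q(p')=0\}$ of the space of forms $h_q$. This is impossible, and the claim follows.

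At a general point of $\mathcal Z$, the family is therefore generic, the $p_j$ are distinct, and $\ell$ lies in no $H_i$. The line then meets $\bigcup H_i$ only at the $p_j$, and each $p_j$ belongs to the star-subspace indexed by $\{2j-1,2j\}$. Let $A$ be the union of the first $m$ of these star-subspaces. Then (1.1) contains
$$\ell\setminus\{p_{2n-2},p_{2n-1}\}\simeq\mathbb C^*,$$
and so contains an entire curve. ∎

The smallest counterexample, $(n,m)=(3,3)$, is one of the cases required by the reduction of [9] for hypersurfaces in $\mathbb P^7$, the first dimension left open there.

### 5.2. An arithmetic counterpart

**Proposition 5.1.** *Suppose that $X$ and $h$ are defined over a number field $F\subset\mathbb C$, with $\Delta(h)\ne0$. Let $S$ be a finite set of places containing the infinite ones, and let $U\subset\mathbb Q^q$ be a subspace of dimension at most $q-2n-1$. Then only finitely many $x\in X(F)\setminus\bigcup H_i$ satisfy*
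$$\big(\operatorname{ord}_v h_i(x)-\min_\nu\operatorname{ord}_v x_\nu\big)_{i}\in U\qquad\text{for all }v\notin S.$$

*Proof.* Choose the vectors $a^l$ of Section 4 in $\mathbb Z^q$, and put $\psi=(h^{a^1},\dots,h^{a^{2n}})$. At the points in question, the coordinates of $\psi$ are $S$-units.

Suppose that the Zariski closure of these points has a component $V$ of positive dimension. By Laurent's theorem [12], an irreducible subvariety of a torus in which the points of a finitely generated subgroup are dense is a translate of a subtorus. This applies to the closure of $\psi(V\setminus\bigcup H_i)$.

Hence $V$ contains an irreducible curve $B\not\subset\bigcup H_i$ that $\psi$ maps into a translate of a subtorus of dimension at most one. Indeed, take a curve in a positive-dimensional fibre if there is one, and otherwise in the preimage of a general one-dimensional translate.

The field $\mathbb C(B)$ then has a nonzero $\mathbb C$-derivation for which all the $u_l$ are constants. If $\psi|_B$ is constant, any derivation will do. Otherwise take $t\,d/dt$, where $t$ is the coordinate of the subtorus. By Lemma 3.3, the coordinates on $B$ are algebraic over $\mathbb C$, a contradiction. ∎

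### 5.3. Deformations of unions of hyperplanes

Theorem 1.2 concerns the route proposed in [9]. The conclusion sought there does hold in large dimension, as a direct consequence of [6, Theorem 1.1].

That theorem provides an integer $n_0$ such that, for $n\ge n_0$ and $d\ge2n-2$, the nonhyperbolic hypersurfaces of degree $d$ form a set $\mathcal B$ of real Hausdorff codimension $2(d-2n+3)$ in the space $\mathbb P^p$ of equations. If $d\ge2n-1$, then $\dim\mathcal B\le2p-4$. Projection from the point $[h_1\cdots h_d]$ is locally Lipschitz away from that point, so it maps $\mathcal B$ to a null subset of $\mathbb P^{p-1}$. Thus, for almost every form $s$ of degree $d$, the hypersurface
$$\{\epsilon s+h_1\cdots h_d=0\}$$
is hyperbolic for every $\epsilon\neq0$. For $d=2n-1$ and $n\ge n_0$, this answers the compact part of a question of Zaidenberg [15].

We leave open whether (1.1) is hyperbolic for Zariski general hyperplanes. By the Main Theorem, a counterexample lying in no $H_i$ would need at least $m+1$ linearly independent multiplicity vectors. Moreover, the points whose vectors lie outside any given $m$-dimensional subspace would have counting function at least $T_f(r)/C-S_f(r)$.

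## References

1. J. Ax, On Schanuel's conjectures, *Ann. of Math.* 93 (1971), 252–268.
2. X. Chen, On algebraic hyperbolicity of log varieties, *Commun. Contemp. Math.* 6 (2004), 513–559.
3. H. Clemens, Curves on generic hypersurfaces, *Ann. Sci. École Norm. Sup.* 19 (1986), 629–636.
4. H. Fujimoto, On holomorphic maps into a taut complex space, *Nagoya Math. J.* 46 (1972), 49–61.
5. M. Green, Holomorphic maps into complex projective space omitting hyperplanes, *Trans. Amer. Math. Soc.* 169 (1972), 89–103.
6. B. Guo, L. Hou and S.-Y. Xie, Kobayashi hyperbolicity conjecture, arXiv:2612.13488.
7. B. Guo, L. Hou and S.-Y. Xie, Entire curves on surfaces of log general type, arXiv:2612.24584.
8. B. Guo, L. Hou and S.-Y. Xie, A sharp second main theorem for entire curves on surfaces, arXiv:2612.40979.
9. D. T. Huynh, Examples of hyperbolic hypersurfaces of low degree in projective spaces, arXiv:1507.03542.
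10. J. Kirby, The theory of the exponential differential equations of semiabelian varieties, *Selecta Math.* 15 (2009), 445–486.
11. S. Kleiman, The transversality of a general translate, *Compositio Math.* 28 (1974), 287–297.
12. M. Laurent, Équations diophantiennes exponentielles, *Invent. Math.* 78 (1984), 299–327.
13. J. Noguchi, Lemma on logarithmic derivatives and holomorphic curves in algebraic varieties, *Nagoya Math. J.* 83 (1981), 213–233.
14. G. Pacienza and E. Rousseau, On the logarithmic Kobayashi conjecture, *J. Reine Angew. Math.* 611 (2007), 221–235.
15. M. Zaidenberg, Hyperbolicity of general deformations, arXiv:0709.2883.
16. B. Zilber, Exponential sums equations and the Schanuel conjecture, *J. London Math. Soc.* 65 (2002), 27–44.
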